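# Hearing a generalized Dirac comb among all periodic arrays of point interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all periodic arrays of point interactions on the line that have the spectrum of a given non-confining generalized Dirac comb. No assumption is made on the period of the array, or on the number, positions and types of its centres. The answer consists of finite sets, countable families labelled by periodic sign sequences, and tori of arbitrarily large dimension. Additional solutions appear on two exceptional curves in parameter space. It follows that a comb is spectrally unique, up to gauge transformations and rigid motions, exactly when its point interaction is perfectly transparent at some energy, possibly zero or infinite.

## 1 Introduction

The Kronig–Penney model [2] is the standard solvable example of a crystal. Its δ-potential can be replaced by any of the point interactions labelled by $U\in\mathrm U(2)$ [3], and the resulting generalized Dirac comb $H_U$ has been studied in [4, 5, 6]. Different interactions can produce the same bands, which raises Kac's question of what can be heard from the spectrum.

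So far this question has been answered within the family of combs with one centre per cell. Kurasov and Larson [6] showed that the band asymptotics determine such a comb up to equivalence. Angelone, Asorey, Ezquerro and Facchi [1] classified the isospectral maps that come from automorphisms and anti-automorphisms of $\mathrm U(2)$. They concluded that only the symmetric Robin combs are spectrally unique in that family. For arrays with several centres per cell, the literature we know concerns the direct problem, such as the shape of the bands and the closing of gaps [7, 8, 9].

Here we compare $H_U$ with *every* periodic array of point interactions, and obtain three results.

1. The spectrum of any non-confining periodic array determines its period and its discriminant. This holds even among reflectionless arrays not assumed to be periodic (Theorem 1).
2. For each non-confining $U$ we list all the arrays isospectral to $H_U$ (Theorem 2).
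3. In the parameters of [1], the comb $H_U$ can be heard among all periodic arrays if and only if
$$
m_1^2+m_2^2>0,\qquad m_3=0,\qquad |m_0|\le|\cos\eta| .
$$
In particular the Kronig–Penney comb can be heard, whereas no Robin comb can (Corollary 3).

Several of our tools are classical. Theorem 1 combines the reflectionless approach to Borg's theorem [12] with a Phragmén–Lindelöf argument in the style of Bennewitz [13]. Dirichlet eigenvalues and signs are the usual coordinates on isospectral sets [14, 15]. Inserting a scale-invariant centre at the middle of a symmetric cell is an instance of the parity-generated isospectrality of [10, 11]. The hardest case leads to polynomial solutions of a Markoff-type equation, for which we use the descent described in [16] and trace polynomials as in [17].

Section 2 introduces arrays and their transfer matrices. Section 3 proves Theorem 1, Section 4 contains the classification, and Section 5 discusses it. Two appendices hold the technical proofs.

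## 2 Arrays of generalized point interactions

### 2.1 Boundary conditions

An *array* is the operator $-\mathrm d^2/\mathrm dx^2$ on the line with a set of centres whose spacings are bounded below. At each centre $x_j$ we impose
$$
(I-U_j)\Psi_j'=\mathrm i(I+U_j)\Psi_j,\qquad 
\Psi_j=\begin{pmatrix}\psi(x_j^-)\\ \psi(x_j^+)\end{pmatrix},\quad 
\Psi_j'=\begin{pmatrix}\psi'(x_j^-)\\ -\psi'(x_j^+)\end{pmatrix}.
$$
The comb $H_U$ has centres $\mathbb Z$ and $U_j=U$. As in [1], we write $U=\mathrm e^{\mathrm i\eta}\bigl(m_0+\mathrm i(m_1\sigma_x+m_2\sigma_y+m_3\sigma_z)\bigr)$ with $\eta\in[0,\pi)$ and $\sum m_i^2=1$.

A diagonal $U$ gives confining (Robin) conditions. Otherwise the condition reads $(\psi,\psi')^\intercal(x_j^+)=\mathrm e^{\mathrm i\alpha}M\,(\psi,\psi')^\intercal(x_j^-)$, where $\alpha=\arg(m_1+\mathrm im_2)$ and
$$
M=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\frac1{\sqrt{m_1^2+m_2^2}}\begin{pmatrix}\sin\eta-m_3&m_0-\cos\eta\\ m_0+\cos\eta&\sin\eta+m_3\end{pmatrix}\in \mathrm{SL}(2,\mathbb R). \tag{1}
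$$
We set
$$
\tau=\tfrac12(a+d)\ge0,\qquad \lambda=\sqrt{1+\tfrac14(a-d)^2}\ge1,\qquad\text{so that}\qquad bc=\tau^2-\lambda^2 .
$$

An array is *connected* if it has no confining centre. A *gauge transformation* multiplies $\psi$ by a constant phase between consecutive centres. Up to gauge, a connected array is given by its centres and its matrices $\pm M_j$. Centres with $M_j=\pm I$ are discarded.

Two arrays are *equivalent* if they differ by a gauge transformation and a translation. Reflection of the line exchanges $a$ and $d$. We say that $H_U$ *can be heard* if every periodic array with the same spectrum is equivalent to $H_U$ or to its mirror image.

### 2.2 Discriminant

Let $E=q^2$ be the energy. In the basis $(\psi,\psi'/q)$, an interval of length $\ell$ and a centre have transfer matrices
$$
R(q\ell)=\begin{pmatrix}\cos q\ell&\sin q\ell\\-\sin q\ell&\cos q\ell\end{pmatrix},\qquad 
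M(q)=\begin{pmatrix}a&bq\\c/q&d\end{pmatrix}.
$$
We will need the special centres
$$
D(\theta)=\begin{pmatrix}\theta&0\\0&1/\theta\end{pmatrix}\ (\theta>0),\qquad 
\mathsf B(\beta)=\begin{pmatrix}1&\beta q\\0&1\end{pmatrix},\qquad 
\mathsf C(\gamma)=\begin{pmatrix}1&0\\\gamma/q&1\end{pmatrix}.
$$
The *monodromy* of a connected periodic array is its transfer matrix over one period, and the *discriminant* $\Delta$ is half its trace. By Floquet theory the spectrum is $\{E\in\mathbb R:\Delta^2\le1\}$. For $H_U$,
$$
\Delta_U=\tau\cos q+\tfrac12\Bigl(\frac cq-bq\Bigr)\sin q. \tag{2}
$$
A periodic array with a confining centre has a discrete set as its spectrum. It is therefore never isospectral to a connected periodic array.

### 2.3 Scale-invariant stacks

By a *sum* we mean a finite real combination of the functions $\cos\omega q$ (an even sum) or of the functions $\sin\omega q$ (an odd sum), with $\omega\ge0$. Its *type* is the largest frequency $\omega$, and its *leading coefficient* is the coefficient of that term. Types add under multiplication. We use two further facts.

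**(F1)** Let $g$ have rational frequencies and only real zeros. If $f/g$ is entire and the type of $f$ is at most that of $g$, then $f/g$ is bounded, hence constant. The constant is zero if the parities differ.

**(F2)** If a sum takes finitely many values on an arithmetic progression, it is periodic on that progression. Indeed, its values obey a two-sided linear recurrence.

A *stack* of length $\ell=\ell_1+\dots+\ell_k$, with all $\ell_j>0$, is a product
$$
S=D(\theta_k)R(q\ell_k)\cdots D(\theta_1)R(q\ell_1)D(\theta_0)=\begin{pmatrix}u&s\\-t&v\end{pmatrix},
$$
where $\theta_j\neq1$ for $0<j<k$. Here $u,v$ are even sums, $s,t$ are odd sums, and $uv+st=1$. All four have type $\ell$, and their leading coefficients are
$$
u:\ \Lambda\theta_k\theta_0,\quad v:\ \frac{\Lambda}{\theta_k\theta_0},\quad s:\ \Lambda\frac{\theta_k}{\theta_0},\quad t:\ \Lambda\frac{\theta_0}{\theta_k},\qquad 
\Lambda=\prod_{0<j<k}\frac{\theta_j+\theta_j^{-1}}2 . \tag{3}
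$$
Note that $\Lambda>1$ unless $k=1$. The following form of the Schur algorithm is proved in Appendix A.

**Lemma.** (a) *The ratios $s/u$, $t/u$, $s/v$, $t/v$ map the upper half-plane into itself. In particular all entries have real simple zeros, and the zeros interlace along rows and columns. Any row or column determines the stack.*

(b) *Let $g$ be a sum of type $\ell>0$ with rational frequencies, positive leading coefficient and only real simple zeros $q_j$. Prescribe values $f_j$ at the $q_j$, periodically and with parity opposite to that of $g$. Suppose that $f_j/g'(q_j)$ is always negative if $g$ is even, and always positive if $g$ is odd. Then exactly one stack of length $\ell$ has $g$ as a chosen entry of that parity and the values $f_j$ in a chosen adjacent entry.*

## 3 Period and discriminant

Consider a connected array in a real gauge. For non-real $E$ there are solutions $\psi_\pm$ that are square-integrable at $\pm\infty$. They are unique up to scalars: since the spacings are bounded below, the Wronskian of two such solutions is integrable, and it is also constant.

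Away from the centres, $m_\pm(x,E)=\pm\psi_\pm'(x)/\psi_\pm(x)$ are Herglotz functions of $E$. The array is *reflectionless* if $m_+(x,E+\mathrm i0)=-\overline{m_-(x,E+\mathrm i0)}$ almost everywhere on its spectrum. Connected periodic arrays are reflectionless, because the two Bloch waves in a band are complex conjugates.

**Theorem 1.** *Let $H$ be a connected array with period $L$ and discriminant $\Delta$. A connected reflectionless array $H'$ has the same spectrum as $H$ if and only if, up to gauge, it has period $L$ and discriminant $\pm\Delta$.*

*Proof.* Sufficiency is clear. For necessity, let $\Sigma$ be the common spectrum. For $E\notin\Sigma$ let $w(E)$ be the root of $w+1/w=2\Delta$ with $|w|<1$. Let $m_\pm$ and the transfer matrices $T(y,x)$ be those of $H'$, now in the basis $(\psi,\psi')$. Define
$$
W(x)=\Delta\, I+\frac{w-w^{-1}}2\,\Pi(x),\qquad 
\Pi=\frac1{m_++m_-}\begin{pmatrix}m_--m_+&2\\2m_+m_-&m_+-m_-\end{pmatrix}.
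$$
The matrix $W(x)$ has eigenvalues $w^{\pm1}$ on the vectors $e_\pm(x)=(1,\pm m_\pm)^\intercal$. Hence $\det W=1$ and $W(y)T(y,x)=T(y,x)W(x)$.

*Step 1: $W$ is entire.* The entries of $\Pi$ are real linear combinations of the Herglotz functions
$$
\frac{-1}{m_++m_-},\qquad \frac{m_+m_-}{m_++m_-},\qquad \frac{(m_+-1)(m_-+1)}{m_++m_-}.
$$
These are Green's function elements, so they are holomorphic off $\Sigma$. Their boundary values are purely imaginary almost everywhere on $\Sigma$. By the exponential Herglotz representation, they continue analytically across every interval on which $\Delta^2<1$. On such an interval $w-w^{-1}$ is also imaginary. By Schwarz reflection, $W$ is therefore holomorphic off the discrete set $\{\Delta^2=1\}$.

We have $\|\Pi\|\le C(1+|E|^2)/|\operatorname{Im}E|$, and $w-w^{-1}=O(|E-E_0|^{1/2})$ near a point $E_0$ of that set. Multiply $W$ by $(E-E_0)^2-\varrho^2$, whose modulus on the circle $|E-E_0|=\varrho$ is $2\varrho|\operatorname{Im}E|$. Cauchy's estimates with $\varrho\to0$ show that $E_0$ is removable. With $\varrho\to\infty$ they show that $W$ has order at most $1/2$.

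*Step 2: $W$ is the monodromy.* Let $x$ and $x+L$ not be centres, and put $Z=T(x+L,x)W(x)^{-1}$. This matrix is real entire, has order at most $1/2$ and has determinant one. It satisfies
$$
Ze_\pm(x)=z_\pm e_\pm(x+L),\qquad z_-=w\,\psi_-(x+L)/\psi_-(x).
$$
Let $E\to+\mathrm i\infty$ with $\operatorname{Im}q>0$. Across a free interval of length $\delta$, the ratio $(m_\pm-\mathrm iq)/(m_\pm+\mathrm iq)$ gains a factor $\mathrm e^{2\mathrm iq\delta}$. This ratio is bounded because $m_\pm$ is Herglotz. So $m_\pm=\mathrm iq$ up to exponentially small terms.

Each centre multiplies the growing wave by $\frac12\bigl(a+d+\mathrm i(c/q-bq)\bigr)$, a nonzero rational function of $q$. Thus $\psi_-(x+L)/\psi_-(x)$ and $1/w\sim2\Delta$ are both asymptotic to $\mathrm e^{-\mathrm iqL}$ times a nonzero rational function. Moreover $\det Z=1$ gives $z_+z_-\to1$.

It follows that $Z$ is polynomially bounded on the imaginary axis. There it commutes with $A=\left(\begin{smallmatrix}0&1\\-E&0\end{smallmatrix}\right)$ up to exponentially small terms. By Phragmén–Lindelöf, $Z$ is a polynomial, and so it commutes with $A$ exactly. Thus $Z=f+gA$ with polynomials satisfying $f^2+Eg^2=1$. Comparing degrees gives $Z=\pm I$.

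Hence $T(x+L,x)=\pm W(x)$, and therefore $T(y+L,x+L)=\pm T(y,x)$. Letting $x$ and $y$ approach a point from opposite sides shows that $H'$ has period $L$ up to gauge. Its discriminant is $\pm\frac12\operatorname{tr}W=\pm\Delta$. ∎

## 4 Isospectrality

### 4.1 The classification

For $x\ge1$ write $\theta_x=x+\sqrt{x^2-1}$. Each array below has period 1 and is specified by its monodromy.

**Theorem 2.** *Let $U$ be non-confining, with $M,\tau,\lambda$ as in (1). A connected reflectionless array has the spectrum of $H_U$ if and only if it is equivalent to one of the following.*

**I.** *Case $b=c=0$. The monodromy is a stack of length 1 with $u+v=2\tau\cos q$. If $\tau=1$, the array is the free line. If $\tau>1$, all spacings are rational. The arrays with centres in $\frac1N\mathbb Z$ are then parametrized by two tori ($N$ odd) or four tori ($N$ even), of dimension $\lfloor (N-1)/2\rfloor$.*

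**II.** *Case where exactly one of $b,c$ is nonzero. The monodromy is $S\,\mathsf B(b)$ with $t=\sin q$, or $S\,\mathsf C(c)$ with $s=\sin q$, respectively. The stack $S$ is fixed by*
$$
u(n\pi)=(-1)^n\theta_\tau^{\sigma_n},
$$
*where $\sigma\colon\mathbb Z\to\{\pm1\}$ is any even periodic sequence. There is one array if $\tau=1$, and one for each $\sigma$ if $\tau>1$.*

**III.** *Case $bc\ne0$. There are three possibilities.*

1. *The comb $H_U$ or its mirror image.*
2. *If $\lambda>1$, the monodromy $S\,M_0(q)$ with $M_0=\lambda^{-1}\left(\begin{smallmatrix}\tau&b\\c&\tau\end{smallmatrix}\right)$. For $\tau>0$ the stack is $S=R(q/2)D(\theta_\lambda^{\pm1})R(q/2)$. For $\tau=0$ there is one stack for each periodic sign sequence with $\sigma_{-1-n}=\sigma_n$. It has $s=t=\lambda\sin q$ and $\theta_0=\theta_k=1$, and the zero of $u$ in $(n\pi,(n+1)\pi)$ satisfies $\lambda\cos q=\sigma_n\sqrt{\lambda^2-1}$.*
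3. *A split monodromy $S_2\,\mathsf C(\varepsilon c)\,S_1\,\mathsf B(\varepsilon b)$ with $\varepsilon=\pm1$. The entries $u_1$ of $S_1$ and $v_2$ of $S_2$ are, in either order, a pair in the table below, where $\varphi\in(0,\pi)\setminus\{\pi/2\}$. Each ordered pair gives exactly one array, except in row (a) with $\tau>1$. There it gives one array for each even periodic sign sequence on the odd integers. The stacks are constructed in Section 4.5.*

| | Pair $u_1,\ v_2$ | Conditions |
|---|---|---|
| (a) | $\sqrt{\dfrac2{\tau+\lambda}}\;\theta_\lambda^{\pm1/2}\cos\dfrac q2$ | $\tau\ge1$, $\ \varepsilon=1$ |
| (b) | $\sin\dfrac\varphi2\,\Bigl(\cos\dfrac q2\pm\cos\dfrac\varphi2\Bigr)$ | $\lambda^{-2}=\cos^2\varphi$, $\ \varepsilon\tau=\dfrac2{\sin^2(\varphi/2)}+\dfrac1{\cos\varphi}$ |
| (c) | $\sin\varphi\,\dfrac{\cos(q/3)}{\cos(\varphi/3)}$, $\ \dfrac{\cos^2(q/3)}{\cos^2(\varphi/3)}-1$ | $\lambda^{-2}=\sin^2 2\varphi$, $\ \varepsilon\tau=\dfrac{4\cos^3(\varphi/3)}{\sin\varphi}+\dfrac1{\sin2\varphi}$ |

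By Theorem 1, it suffices to find all arrays of period 1 with discriminant $\pm\Delta_U$. The functions $q^k\mathrm e^{\mathrm i\omega q}$ are linearly independent, so we may compare powers of $q$.

Suppose that $k\geq 1$ centres per period have $b_j\ne0$. Up to sign, the coefficient of $q^k$ in the trace is $\prod b_j$ times the entries $t$ of the $k$ stacks between these centres. In those stacks the other centres are replaced by their diagonal parts. This coefficient is nonzero. By (2), exactly one centre per period has $b_j\neq0$ if $b\ne0$, and none does if $b=0$.

The same argument with the lowest power of $q$ applies to $c$. All remaining centres have the form $\pm D(\theta)$. We now treat the resulting cases in turn.

### 4.2 Scale-invariant combs

Let $b=c=0$. The monodromy is a stack, and positivity of the leading coefficients fixes the sign in $u+v=2\tau\cos q$. If $\tau=1$, then (3) forces $\Lambda=\theta_0\theta_k=1$, which is the free line. From now on let $\tau>1$.

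*The spacings are rational.* Let the spacings in a period be $\ell_1,\dots,\ell_K$, and suppose that $\ell_K$ is irrational. On their rational span choose $\mathbb Q$-linear maps $\chi_1,\chi_2$ to $\mathbb Q$ with
$$
\chi_1(1)=1,\quad \chi_1(\ell_j)>0,\qquad \chi_2(1)=0,\quad \chi_2(\ell_j)\in\mathbb Z,\quad\chi_2(\ell_K)\ne0 .
$$
Let $N$ be a common denominator of the $\chi_1(\ell_j)$.

Write the monodromy $\mathcal M=R(q\ell_K)D_K\cdots R(q\ell_1)D_1$ in the plane-wave basis. There $R$ is diagonal and all entries of each $D_j$ are nonzero. Substitute
$$
\mathrm e^{\mathrm i\omega q}\mapsto z^{N\chi_1(\omega)}\zeta^{\chi_2(\omega)}.
$$
This preserves $\det\mathcal M=1$, and it makes $\Delta=\tau(z^N+z^{-N})/2$ independent of $\zeta$.

The entry $\mathcal M_{12}$ has $2N(1-\chi_1(\ell_K))\le2N-2$ nonzero roots in $z$. Its extreme coefficients are monomials in $\zeta$ whose ratio is a constant times $\zeta^{2\chi_2(\ell_K)}$. Hence some irreducible factor has roots $z_i(\zeta)$ that depend on $\zeta$. These roots are distinct for generic $\zeta$.

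At these roots, $w_i=z_i^N(\mathcal M_{11}-\mathcal M_{22})/2$ gives a point of the curve $w^2=z^{2N}(\Delta^2-1)$. The right side has $4N$ simple roots, so the differentials $z^k\,\mathrm dz/w$ are holomorphic for $0\le k\le2N-2$. By Abel's theorem their traces are holomorphic differentials on the $\zeta$-sphere, and so they vanish:
$$
\sum_i \frac{z_i^k}{w_i}\,\frac{\mathrm dz_i}{\mathrm d\zeta}=0\qquad(0\le k\le 2N-2).
$$
The Vandermonde determinant now gives $\mathrm dz_i/\mathrm d\zeta=0$, a contradiction.

*The tori.* This part is the standard parametrization of periodic CMV matrices [15]. Let the centres lie in $\frac1N\mathbb Z$. Conjugate $S$ by a matrix $D(\theta)$, which does not change the array, so that $s$ has leading coefficient 1.

At a zero of $s$ we have $uv=1$. So the zero lies in one of the closed gaps $G_n=\{|q-n\pi|\le\arccos(1/\tau)\}$. The sign of $u$ alternates at consecutive zeros, so these lie in different gaps. In a period $2\pi N$ there are $2N$ zeros and $2N$ gaps. Hence each $G_n$ contains exactly one zero $q_n$.

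The point $(q_n,u(q_n))$ lies on the closed curve $\{(q,y):q\in G_n,\ y+1/y=2\tau\cos q\}$. These data are invariant under $(q,y)\mapsto(-q,y)$ and under $(q,y)\mapsto(q+N\pi,(-1)^Ny)$.

Conversely, any such data determine $s$, and then a stack by the Lemma. Its centres lie in $\frac1N\mathbb Z$, and $u+v=2\tau\cos q$ by (F1). The indices $0<n<N/2$ each contribute a circle. The indices $n=0$ and, for even $N$, $n=N/2$ each contribute two points. This proves I.

### 4.3 Triangular interactions

Let $b=0\ne c$. The monodromy is $S\,\mathsf C(\gamma)$, with trace $u+v+\gamma s/q$. After conjugation by a unique $D(\theta)$, the conditions become
$$
\gamma=c,\qquad s=\sin q,\qquad u+v=2\tau\cos q .
$$
At $q=n\pi$ we have $uv=1$, so $u(n\pi)=(-1)^n\theta_\tau^{\sigma_n}$ with $\sigma$ even. By (F2), $\sigma$ is periodic when $\tau>1$.

Conversely, for each even periodic $\sigma$ the Lemma gives exactly one stack with $s=\sin q$ and these values of $u$. Then $u+v-2\tau\cos q$ vanishes on $\pi\mathbb Z$, so it vanishes identically by (F1). The case $c=0\neq b$ is the same with $t$ in place of $s$. This proves II.

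### 4.4 Generic interactions: one special centre

Let $bc\ne0$, and suppose that the same centre has $b_j\ne0$ and $c_j\ne0$. Write the monodromy as $S\,M_0(q)$ with $\theta_0=\theta_k=1$, choosing the sign of $M_0$ so that the discriminant is $+\Delta_U$. The trace is $a_0u+d_0v+c_0s/q-b_0qt$. By (3), the conditions are
$$
s=t=\Lambda\sin q,\qquad (b_0,c_0)=(b,c)/\Lambda,\qquad a_0u+d_0v=2\tau\cos q .
$$
In particular $\Lambda(a_0+d_0)=2\tau$. If $\Lambda=1$, then $\{a_0,d_0\}=\{a,d\}$, and we obtain III.1.

Let $\Lambda>1$. From $uv=1-\Lambda^2\sin^2q$ we get
$$
(a_0u-d_0v)^2-\Lambda^2(a_0-d_0)^2\cos^2q=4a_0d_0(\Lambda^2-1).
$$
If $a_0d_0\ne0$, both factors of the left side are constant, so $a_0=d_0$. If exactly one of $a_0,d_0$ vanished, then $u$ or $v$ would be a multiple of $\cos q$. This is impossible, since $uv\ne0$ at $q=\pi/2$.

Thus $a_0=d_0=\tau/\Lambda$ in all cases, and $\det M_0=1$ gives $\Lambda=\lambda$.

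If $\tau>0$, then $u,v=\lambda\cos q\pm\sqrt{\lambda^2-1}$. These are the two stacks in III.2, because
$$
R(q/2)D(\theta)R(q/2)=\tfrac12(\theta+\theta^{-1})R(q)+\tfrac12(\theta-\theta^{-1})\sigma_z. \tag{4}
$$

If $\tau=0$, the condition on $a_0u+d_0v$ is empty. The product $uv$ has two simple zeros in each interval $(n\pi,(n+1)\pi)$. By interlacing, exactly one of them belongs to $u$, and this defines $\sigma_n$. Along a progression $q_0+2\pi\mathbb Z$ of zeros of $uv$, the derivative $(uv)'$ is a nonzero constant. There $u'v$ equals that constant at zeros of $u$, and vanishes at zeros of $v$. So $\sigma$ is periodic by (F2), and it determines $u$ by (F1).

Conversely, given $\sigma$, take $u$ with these zeros and leading coefficient $\lambda$. The Lemma and (F1) give a stack with $s=\lambda\sin q$. At the zeros of $u$ we have $t=1/s=s$, so $t=s$ by (F1). Then (3) gives $\theta_0=\theta_k=1$. This proves III.2.

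### 4.5 Generic interactions: two special centres

The remaining possibility is a monodromy $S_2\mathsf C(\gamma)S_1\mathsf B(\beta)$, with stacks of lengths $x$ and $1-x$. Write $u=u_1$ and $v=v_2$. The trace is
$$
\operatorname{tr}(S_2S_1)+\beta\gamma\,uv+\frac\gamma q(us_2+vs_1)-\beta q(ut_2+vt_1).
$$
Both brackets must be positive multiples of $\sin q$. Moving matrices $D(\theta)$ through $\mathsf B$ and $\mathsf C$ rescales the brackets independently and leaves the array unchanged. There is thus a unique normalization with
$$
us_2+vs_1=\sin q=ut_2+vt_1. \tag{5}
$$
Then $(\beta,\gamma)=\varepsilon(b,c)$ with $\varepsilon=\pm1$. Put $\tau'=\varepsilon\tau$.

Multiplying the two identities in (5) gives $\sin^2q=u^2+v^2-uv\operatorname{tr}(S_2S_1)$. So the last condition, $\operatorname{tr}(S_2S_1)+bc\,uv=2\tau'\cos q$, is equivalent to
$$
u^2+v^2+bc\,u^2v^2-2\tau'uv\cos q=\sin^2q. \tag{6}
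$$
By (5) and the Lemma, $\sin q/(uv)=s_1/u+s_2/v$ is a Herglotz function with a pole at every zero of $uv$. Therefore:

**(H)** Strictly between any two distinct zeros of $uv$ there is a point $n\pi$ with $(-1)^n\,uv>0$.

We next describe the stacks that go with a given pair $(u,v)$.

At a zero of $u$ alone, (5) gives $s_1=\sin q/v$, and $t_1=1/s_1$. The second identity in (5) then holds at that point because of (6). Zeros of $v$ alone are treated in the same way.

At a common zero we have $q\in\pi\mathbb Z$ and $t_j=1/s_j$. Differentiating (5), and using $s_1/u'<0$ and $s_2/v'<0$, gives $u'v'\cos q<0$ and
$$
|v's_1|+|u's_2|=1=|v'/s_1|+|u'/s_2| .
$$
The second-order terms of (6) give $u'^2+v'^2+2\tau'|u'v'|=1$. Hence, given the first equality, the second is equivalent to
$$
|s_2/s_1|+|s_1/s_2|=2\tau'. \tag{7}
$$
In particular, *a common zero requires $\tau'\ge1$.*

Appendix B shows that, for a split array, $\{u,v\}$ must be one of the pairs in the table. It also shows that these pairs satisfy (6). For each of them, $\sin q/(uv)$ has only simple poles, with negative residues.

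In rows (b) and (c) there are no common zeros. So $s_1$ is prescribed at the zeros of $u$, and $s_2$ at the zeros of $v$. In row (a) the zeros are the odd multiples of $\pi$, and all are common. At each of them, (7) gives $|s_2/s_1|=\theta_\tau^{\sigma_n}$, which fixes $s_1$ and $s_2$. The sequence $\sigma$ is even, and it is periodic by (F2).

In every case the Lemma provides unique stacks $S_1,S_2$ with these values. The identities (5) hold at all zeros of $uv$, counted with multiplicity, so they hold identically by (F1). This proves III.3 and completes the proof of Theorem 2. ∎

### 4.6 Spectrally unique combs

A single non-confining centre has transmission probability $\mathcal T(q)=\bigl[\tau^2+\frac14(c/q-bq)^2\bigr]^{-1}$. Hence $\sup_{q>0}\mathcal T=\max(\tau,\lambda)^{-2}$. For a confining centre $\mathcal T=0$.

**Corollary 3.** *For $U\in\mathrm U(2)$ the following are equivalent:*

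1. *$H_U$ can be heard;*
2. *$\sup_{q>0}\mathcal T(q)=1$;*
3. *$m_1^2+m_2^2>0$, $m_3=0$ and $|m_0|\le|\cos\eta|$.*

*Proof.* Let $U$ be non-confining. By (1), conditions 2 and 3 both say that $\lambda=1$ and $\tau\le1$.

Suppose this holds. If $bc=0$, then $\tau=1$, and I and II give a single array. If $bc\ne0$, then $\tau<1$, which excludes III.2 and row (a). Row (b) has $\lambda>1$. Row (c) has $\lambda=1$ only for $\varphi=\pi/4$ and $\varphi=3\pi/4$, where $\tau>1$ and $\tau=1$ respectively. So only III.1 remains.

Suppose instead that $\max(\tau,\lambda)>1$. Then I, II, III.2 or row (a) gives an isospectral array with more than one centre per period.

Finally, let $U$ be confining. If its two Robin conditions differ, reflect every second cell. The result is an isospectral array that is not equivalent to $H_U$ or to its mirror image.

If the two conditions agree, insert $D(\theta)$ with $\theta\neq1$ at the middle of each cell. The characteristic function of the cell is its transfer matrix evaluated between a column $(x_1,x_2)^\intercal$ and the row $(x_2,x_1)$. The term $\sigma_z$ in (4) contributes zero, so the spectrum is unchanged. ∎

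## 5 Discussion and outlook

The isospectral set of a non-confining comb, counted up to equivalence, is always of one of four kinds.

| Parameters | Isospectral set |
|---|---|
| $\lambda=1$, $\tau\le1$ | a single array |
| $\lambda>1$, $0<\tau\le1$ | finite, with more than one array |
| $\tau>1$ and $(b,c)\ne(0,0)$; or $\tau=0$ and $\lambda>1$ | countably infinite |
| $\tau>1$ and $b=c=0$ | a union of tori of unbounded dimension |

In the notation of [1], the δ-potential $g_1$ and the singular metric $g_4$ can be heard at every coupling. The non-confining δ′-potential $g_2\neq0$ belongs to the last row.

Adding a δ-potential to the δ′-potential reduces the tori to a countable set. For example, take $M=\left(\begin{smallmatrix}\theta&0\\c&1/\theta\end{smallmatrix}\right)$. By (4), this comb has the same spectrum as δ-interactions of strength $c/\tau$ at the integers together with $D(\theta)$ at the half-integers.

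The uniqueness of the symmetric Robin combs found in [1] concerns competitors with one centre per cell, and Corollary 3 does not contradict it. The corollary shows that this uniqueness is lost once a second centre is allowed.

For confining combs we have shown that they cannot be heard, but we have not listed all their isospectral partners. Theorem 1 applies to any connected periodic array, so it also reduces the inverse problem for combs with several centres per cell to an identity between trigonometric sums. Solving that identity in general is a natural next step.

## Appendix A. Inverse problem for stacks

We prove the Lemma. Reversing the order of the factors exchanges $u$ and $v$. Inverting all $\theta_j$ exchanges $u$ with $v$ and $s$ with $t$. So it suffices to treat the first row.

(a) Put $\mathcal E(q)=u+\mathrm is$, so that $\mathcal E(-q)=u-\mathrm is$. Right multiplication by $R(q\ell)$ multiplies $\mathcal E$ by $\mathrm e^{\mathrm iq\ell}$. Right multiplication by $D(\theta)$ multiplies $s/u$ by a positive constant. Starting from the row $(1,0)$, we obtain $|\mathcal E(q)|<|\mathcal E(-q)|$ for $\operatorname{Im}q>0$. This is the Herglotz property of $s/u$. The two entries have no common zero, since $\det S=1$.

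By (3), the ratio of the leading coefficients of $u$ and $s$ determines $\theta_0$. After $D(\theta_0)$ is removed, the lowest frequency of $\mathcal E$ is $2\ell_1-\ell$, which determines $\ell_1$. Induction recovers the whole stack.

(b) Let $2\pi P$, with $P$ an integer, be a common period of $g$ and of the data. Define
$$
f(q)=\frac{g(q)}{2P}\sum_{q_j\bmod 2\pi P}\frac{f_j}{g'(q_j)}\cot\frac{q-q_j}{2P}.
$$
This is a sum of type $\ell$ and of parity opposite to $g$, with $f(q_j)=f_j$. It is unique by (F1). Call $u$ the even and $s$ the odd member of $\{f,g\}$. Then $s/u$ is Herglotz, both leading coefficients are positive, and there is no common zero.

Now run the recursion from (a). Choose $\theta_0$ so as to equalize the leading coefficients, and let $2\ell_1-\ell>-\ell$ be the lowest frequency of the resulting $\mathcal E$. By the Schwarz lemma,
$$
|\mathcal E(q)/\mathcal E(-q)|\le|\mathrm e^{2\mathrm iq\ell_1}|\qquad(\operatorname{Im}q>0).
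$$
Consider the row associated with $\mathrm e^{-\mathrm iq\ell_1}\mathcal E$. If $\ell_1=\ell$, it equals $(\theta,0)$ with $\theta>0$. Otherwise the inequality is strict, also in the limit $q\to\mathrm i\infty$, since equality would produce a common zero. The new row then has the same properties as the old one, with type $\ell-\ell_1$.

Differences of frequencies remain in $\frac1P\mathbb Z$, so $\ell_1\ge1/(2P)$ and the recursion ends. If these differences lie in $\frac2N\mathbb Z$, then all $\ell_j$ lie in $\frac1N\mathbb Z$. ∎

## Appendix B. Split arrays

We show that the pair $\{u,v\}$ of a split array appears in the table of Theorem 2.

### B.1 Reduction to a Markoff equation

We may assume that all lengths are rational. To see this, choose a $\mathbb Q$-linear map $\chi$ from their rational span to $\mathbb Q$, with $\chi(1)=1$ and positive on all lengths. We may also require it to be injective on the finite set formed by $\frac16\mathbb Z\cap[-1,1]$ and the frequencies of $u,v$, taken with both signs. Such maps exist because these are open conditions satisfied by the identity.

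Replacing each length $\ell$ by $\chi(\ell)$ preserves (5) and (6), so it gives another split array. If the new pair is in the table, its frequencies lie in $\frac16\mathbb Z$. By injectivity it then equals the original pair.

Equation (6) can be written as
$$
\bigl(\cos q-(\tau'+\lambda)uv\bigr)\bigl(\cos q-(\tau'-\lambda)uv\bigr)=1-u^2-v^2 .
$$
The right side has type $2\max(x,1-x)<2$. At most one factor on the left has type less than 1, so exactly one has type $|1-2x|$. Call that factor $-y=\cos q-\mu uv$, where $\mu=\tau'+\lambda'$ and $\lambda'=\pm\lambda$. Comparing leading coefficients gives $\mu>0$. Equation (6) becomes
$$
u^2+v^2+y^2-2\lambda'uvy=1,\qquad \cos q=\mu uv-y. \tag{8}
$$
Put $(X,Y,Z_-)=2\lambda'(u,v,y)$ and $Z_+=XY-Z_-$, and define $p$ by $1+p=2\lambda'/\mu$. Then $Z_\pm$ are the two roots of
$$
X^2+Y^2+Z^2-XYZ=4\lambda^2,
$$
and
$$
\Phi:=Z_+-pZ_-=2\lambda'(1+p)\cos q. \tag{9}
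$$
Also $bc=-p\mu^2$, so $p\ne0$. If $p>0$, then $\lambda'=\lambda$ and $\tau'=\lambda(1-p)/(1+p)$.

Suppose that $p\ge1$, so that $\tau'\le0$. At a point $n\pi$ as in (H), equation (6) gives $u^2+v^2\le\lambda^2u^2v^2$. Hence $|X|>2$ and $|Y|>2$ at that point. We obtain the following obstruction.

**(O)** If a real interval on which $|X|\le2$ contains two distinct zeros of $XY$, then $p<1$.

### B.2 Descent

Since $Z_+Z_-=X^2+Y^2-4\lambda^2$, the type of $Z_-$ is the difference of the types of $X$ and $Y$. Replace the member of $\{X,Y\}$ of larger type by $Z_-$, and repeat. This performs Euclid's algorithm on the types.

The descent ends at a triple $(F,G,Z_0)$ with $Z_0$ constant and $F,G$ nonconstant. It satisfies
$$
(G-\rho F)(G-F/\rho)=4\lambda^2-Z_0^2,\qquad \rho+1/\rho=Z_0 .
$$
Either the right side vanishes or both factors are constant. After changing two signs if necessary, which changes $\Phi$ at most by a sign, we are left with two possibilities:

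- **(α)** $Z_0=2\lambda$ and $G=\rho F$, with $\rho>0$. We put $r=\rho^{-2}$.
- **(β)** $Z_0=2$ and $G=F+V$, with $V^2=4\lambda^2-4\ne0$. Here $\rho=1$.

Thus $X$ and $Y$ are polynomials in $F$ of coprime degrees $k\le N-k$, after exchanging them if necessary.

By (9), $\cos q$ is a polynomial of degree $N$ in $F$, so $F$ has type $1/N$. If $F$ had another positive frequency, the largest one, $\omega$, would produce an uncancelled frequency $(N-1)/N+\omega$. Hence
$$
F=F_0\pm2\kappa\cos(q/N),\qquad\kappa>0 .
$$

Define polynomials by $P_j(2\cos\vartheta)=2\cos j\vartheta$ and $K_j(2\cos\vartheta)=\sin((j+1)\vartheta)/\sin\vartheta$. Then
$$
\Phi=\pm\lambda(1+p)\,P_N\bigl((F-F_0)/\kappa\bigr). \tag{10}
$$

For $N\geq3$ we describe the ascent by matrices. Take
$$
A_1=\begin{pmatrix}F&-1\\1&0\end{pmatrix},\qquad A_2=\begin{pmatrix}G&-\rho\\1/\rho&0\end{pmatrix},
$$
so that $\operatorname{tr}A_1=F$, $\operatorname{tr}A_2=G$ and $\operatorname{tr}(A_1^{-1}A_2)=Z_0$. In $\mathrm{SL}(2)$ we have $\operatorname{tr}(AA')+\operatorname{tr}(A^{-1}A')=\operatorname{tr}A\operatorname{tr}A'$. So each ascending step replaces a pair $(A,A')$ by $(A,AA')$ or by $(AA',A')$.

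Exchanging $F$ and $G$ if necessary, the first step gives $(A_1,A_1A_2)$. Therefore $Z_+$ is the trace of a word of $N$ letters containing $m<N/2$ letters $A_2$. No two of these are cyclically adjacent, and $\gcd(m,N)=1$. Moreover:

- if $k=1$, then $X=F$ and $m=1$;
- if $k=2$, then $X=\operatorname{tr}(A_1A_2)$ and $N=2m+1\ge5$;
- if $k\ge3$, then $N\ge7$.

Comparing leading coefficients in (10) gives
$$
\rho^m\kappa^N=\lambda|1+p|. \tag{11}
$$

The polynomial $Z_+$ is the discriminant of an $N$-periodic Jacobi matrix. In case (α) its diagonal is zero, and $m$ squared hoppings equal $r$. In case (β), $m$ diagonal entries equal $-V$. All other hoppings are 1 and all other diagonal entries are 0. So for $j<N$, the $j$-th power sum $\pi_j$ of the roots of $Z_+$ is the weighted count of closed walks of length $j$.

Since $Z_-/Z_+=O(F^{-2k})$, the polynomials $\Phi$ and $Z_+$ have the same power sums for $j<2k$. By (10), the roots of $\Phi$ are symmetric about $F_0$. Their centred power sums of orders $2,4,6$ are $2N\kappa^2$, $6N\kappa^4$ and $20N\kappa^6$, whenever the order is less than $2N$.

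### B.3 The solutions

*Case $N=2$.* Put $\xi=\cos(q/2)$. Now $y$ is constant, and $u,v$ are linear in $\xi$. By (8), $uv=(2/\mu)(\xi^2-\xi_0^2)$ and $y=1-2\xi_0^2$. Here $0\le\xi_0<1$, because the zeros are real and simple. Up to order, $u=A(\xi-\xi_0)$ and $v=B(\xi+\xi_0)$ with $A,B>0$.

If $\xi_0=0$, then (8) reads $AB=2/\mu$ and $A^2+B^2=2\lambda'AB$. The zeros are common, so $\tau'\ge1$. This is row (a).

If $\xi_0=\cos(\varphi/2)>0$, then (8) is equivalent to
$$
A=B=\sin(\varphi/2),\qquad \lambda'=-1/\cos\varphi,\qquad \mu=2/A^2 .
$$
This is row (b).

*Case $N=3$, possibility (α).* Put $\xi=\cos(q/3)$. By parity $F_0=0$. Up to order, $u=A\xi$ and $v$ is even in $\xi$. At $\xi=0$, equation (6) gives $v^2=1$. Since the zeros are real, $v=\xi^2/\cos^2(\varphi/3)-1$ for some $\varphi\in(0,3\pi/2)$, and (H) gives $\varphi<\pi$.

At $q=\varphi$, equation (6) gives $A=\sin\varphi/\cos(\varphi/3)$. Then (8) is equivalent to
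$$
\mu=\frac{4\cos^3(\varphi/3)}{\sin\varphi},\qquad y=-\frac{\xi\cos\varphi}{\cos(\varphi/3)},\qquad\lambda'=-\frac1{\sin2\varphi}.
$$
This is row (c). It remains to exclude all other cases.

### B.4 Possibility (β) with $N\ge3$

If $k\ge2$, the third centred power sum of $\Phi$ equals that of $Z_+$. The latter is $-V^3m(N-m)(N-2m)/N^2\neq0$, which contradicts the symmetry of the roots.

Let $k=1$ and put $Q_j=P_j+VK_{j-1}$. Then $Y=Q_{N-1}$ and
$$
\Phi=Q_N-pQ_{N-2}=F^N+VF^{N-1}-(N+p)F^{N-2}-V(N-2+p)F^{N-3}+\cdots .
$$
Thus $\pi_1=-V$, $\pi_2=V^2+2(N+p)$ and $\pi_3=-V^3-6V$. The vanishing of the third centred power sum gives
$$
p=\frac{V^2(N-1)(N-2)}{6N}>0 .
$$
Using the second centred power sum for $\kappa^2$, and $\lambda^2=1+V^2/4$, equation (11) becomes
$$
(1+\alpha p)^N=(1+\beta p)(1+p)^2,\qquad \alpha=\frac{N+1}{N(N-2)},\quad\beta=\frac{3N}{2(N-1)(N-2)}. \tag{12}
$$

By the symmetry $F\mapsto-F$ we may take $V>0$. Then $Q_{N-1}$ alternates in sign at the points $2\cos\frac{j\pi}{N-1}$, $0\le j\le N-2$. So it has $N-2$ distinct zeros in $(-2,2)$. One of them is nonzero; for $N=3$ this is because $Q_2(0)=-2$. Together with the zero of $X=F$, (O) gives $p<1$.

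But (12) has no solution with $0<p<1$. For $N=3$, the left side minus the right side is $p(13p^2-18p-27)/108<0$.

For $N\ge4$ we have $\beta\le1$, so the right side is at least $(1+p)^{2+\beta}$. Since $(1+\alpha p)^{N/(2+\beta)}$ is convex in $p$, it suffices to check that $(1+\alpha)^N<2^{2+\beta}$. For $N=4,5,6,7$ the left side is below $7,\ 5.4,\ 4.7,\ 4.3$, while the right side is at least $8,\ 6,\ 5,\ 5$. For $N\ge8$,
$$
N\alpha=1+\frac3{N-2}<\Bigl(2+\frac3{2(N-2)}\Bigr)\log2<(2+\beta)\log 2 .
$$

### B.5 Possibility (α) with $N\ge4$

By parity $F_0=0$.

**Case $k=1$.** Here $Y=\rho(K_{N-1}-rK_{N-3})$ and
$$
\Phi=\rho\bigl(K_N-(p+r)K_{N-2}+prK_{N-4}\bigr).
$$
Put $\delta=\kappa^2-1$. The coefficients of $F^{N-2}$ and $F^{N-4}$ in (10) give
$$
p+r=1+N\delta,\qquad pr=\tfrac12N(N-3)\delta^2 .
$$
In particular $\delta\ne0$ and $p>0$.

For $N=4$, both $X$ and $Y$ vanish at $F=0$, so $\tau'\ge1$. This inequality reads $\sqrt p\,(1+\sqrt r)\le|1-\sqrt r|$. It implies
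$$
2\sqrt{2pr}=|1-r-p|\ge\sqrt p\,(1+\sqrt r)^2-p .
$$
Hence
$$
\sqrt p\ge1-\sqrt r+r=\frac{1+r^{3/2}}{1+\sqrt r}>\frac{|1-\sqrt r|}{1+\sqrt r}\geq\sqrt p,
$$
a contradiction.

For $N=5$, equation (11) reads $2\kappa^5=(1+p)(1+r)$, that is,
$$
(\kappa-1)^2\bigl(2\kappa(\kappa^2-2)-\kappa^2-2\bigr)=0 .
$$
So $\delta>1$. For $N\ge6$, the coefficient of $F^{N-6}$ in (10) gives
$$
\tbinom{N-3}3+(p+r)\tbinom{N-4}2+pr(N-5)=\tfrac16N(N-4)(N-5)\kappa^6,
$$
which reduces to $\delta=3/(N-4)$.

In both cases $(N-3)\delta>2$. Therefore
$$
(1-p)(1-r)=N\delta\bigl(\tfrac12(N-3)\delta-1\bigr)>0,\qquad p+r>2,
$$
and so $p>1$. However, $Y$ alternates in sign at the $N-2$ zeros of $K_{N-2}$. It thus has at least two distinct zeros in $(-2,2)$, contradicting (O).

**Case $k\ge2$.** Put $\nu=r-1$. Counting closed walks gives
$$
\pi_2(Z_+)=2N+2m\nu,\qquad \pi_4(Z_+)=6N+12m\nu+2m\nu^2 .
$$
Hence
$$
\kappa^2=1+\frac{m\nu}N,\qquad \pi_4(\Phi)-\pi_4(Z_+)=\frac{2m(3m-N)\nu^2}N. \tag{13}
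$$

If $k\ge3$, this difference must vanish. Since $N\ge7$ is coprime to $m$, we get $\nu=0$ and $\kappa=1$. Then $Z_+=P_N=\Phi$, contradicting $p\ne0$.

Let $k=2$, so that $N=2m+1$ and $X=\rho(F^2-1-r)$. Put
$$
Y_j=F\bigl(K_j(X)-\rho K_{j-1}(X)\bigr).
$$
Then $Y=Y_{m-1}$, $Z_+=Y_m$ and $Z_-=Y_{m-2}$. Since $Z_-/Z_+\sim rF^{-4}$, the difference in (13) equals $4pr$. Thus
$$
p=\frac{m(m-1)\nu^2}{2Nr}>0. \tag{14}
$$

For $m=2$, squaring (11) gives $4r(3+2r)^5=125(1+r)^2(r^2+3r+1)^2$, that is,
$$
(r-1)^2\,(3r^4-34r^3-191r^2-278r-125)=0 .
$$
So $r>11$, and (14) gives $p>1$.

For $m\ge3$ we have $Z_-/Z_+=X^{-2}(1+O(X^{-2}))$, so $\pi_6(\Phi)=\pi_6(Z_+)+12pr(1+r)$. In the cyclic word, exactly $m-1$ pairs of letters $A_2$ are at distance two. Counting walks gives
$$
\pi_6(Z_+)=20N+60m\nu+(24m-6)\nu^2+2m\nu^3 .
$$
The equation $\pi_6(\Phi)=20N\kappa^6$ then yields
$$
\nu=\frac{3N}{m(m-2)},\qquad p=\frac{9(2m+1)(m-1)}{2(m-2)(m+1)(m+3)} .
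$$
In particular $p>1$ for $3\le m\le7$.

In all these cases $r>1$, so $\rho<1$. The polynomial $K_{m-1}-\rho K_{m-2}$ is negative at the largest zero of $K_{m-1}$ and positive at 2. So $Y$ has a zero with $F>0$ and $0<X<2$. Since $X$ is increasing for $F>0$ and vanishes at $F=\sqrt{1+r}$, (O) gives $p<1$. This leaves only $m\ge8$.

Write $r=\mathrm e^{2h}$. Hoeffding's lemma [18] states that $\log(1-\alpha+\alpha\mathrm e^{2h})\le2\alpha h+h^2/2$ for $0\le\alpha\le1$. With $\alpha=m/N$ and (13), it gives
$$
\log(\rho^m\kappa^N)\le Nh^2/4 .
$$
On the other hand, (14) gives $p=2m(m-1)\sinh^2h/N$. Since $0<p<1$,
$$
\log\bigl(\lambda(1+p)\bigr)\ge p\log2\ge\frac{2m(m-1)\log2}{N}\,h^2>\frac{Nh^2}4\qquad(m\ge8).
$$
This contradicts (11), and completes the proof. ∎
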